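# Robust Recovery via Generative Networks: The Exact Limit of Efficient Decoding

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the recovery of a vector $\theta_0\in\mathbb R^d$ that need not lie in the range of an $n$-layer generative network $G:\mathbb R^k\to\mathbb R^d$. For ReLU networks, $\widetilde{\mathcal O}(kn\log d)$ one-bit measurements allow empirical risk minimization to reach an error essentially equal to the distance from $\theta_0$ to the range. We determine how much of this guarantee survives when the decoder must be efficient. Take a random network of sufficiently large polynomial width with any Lipschitz activation, and $k^p$ Gaussian measurements, where $p>1$ and $2p\notin\mathbb Z$. We identify an explicit threshold $\Gamma_{\lfloor 2p\rfloor}$ for the approximation ratio. A polynomial-time decoder attains it, up to an arbitrarily small additive error, from one-bit sub-exponential measurements. No smaller ratio is possible even without quantization. This holds unconditionally for statistical query algorithms and low-degree estimators. Under the tensor PCA conjecture, it holds for all polynomial-time decoders that work at every noise level. For ReLU networks $\Gamma_J^2\asymp 1+n/\sqrt J$, so a large constant ratio costs $k^{\Theta(n^2)}$ Gaussian measurements. In contrast, $\mathcal O(k)$ nonadaptive one-bit measurements designed for the network give ratio one in polynomial time.

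## 1 Introduction

Compressed sensing estimates a high dimensional vector $\theta_0$ from few measurements by using a model set $\mathcal K$. Since no model is exact, the standard objective is the oracle inequality
$$\|\hat\theta-\theta_0\|_2\le\Gamma\cdot\operatorname{dist}(\theta_0,\mathcal K)+\varepsilon .\tag{1}$$
For sparse vectors, efficient decoders achieve (1) with constant $\Gamma$ from nearly as few measurements as exhaustive search. For the range of a generative network, the first term is the *representation error*, a main limitation of these priors in practice (Dhar et al., 2018). Whether (1) can be achieved efficiently with a universal constant has been unclear even for random networks, the main class for which provable algorithms exist. This paper addresses that question.

### 1.1 Statistical Theory for Generative Priors

Bora et al. (2017) prove (1) with $\Gamma=6$ for ReLU networks, using $\mathcal O(kn\log d)$ Gaussian linear measurements. Qiu, Wei and Yang (2019) treat targets in the range under the dithered one-bit model of Dirksen and Mendelson (2018). They obtain error $\varepsilon$ from $\widetilde{\mathcal O}(kn\log d/\varepsilon^2)$ sub-exponential measurements. Liu et al. (2020) study the undithered model. All of these estimators solve a non-convex program exactly.

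### 1.2 Computation with Random Networks

Hand and Voroninski (2018) show that the empirical risk has a favorable landscape under the Weight Distribution Condition (WDC), which expansive random networks satisfy. Qiu, Wei and Yang (2019) extend this to one-bit data. Huang et al. (2018) give a convergent algorithm, and Daskalakis et al. (2020) and Cocola (2022) weaken the expansion requirement. Results on phase retrieval (Hand et al., 2018; Aubin et al., 2020) further suggest that random generative priors leave at most a small gap between statistics and computation.

These results concern targets in or very near the range. For example, Huang et al. (2018) and Cocola (2022) allow arbitrary perturbations of relative size $\mathcal O(n^{-42})$. The hardness results of Lei et al. (2019) and Keles and Hegde (2023) use worst-case weights, and so do not address random networks.

### 1.3 Summary of the Main Results

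Our results are governed by a sequence $\Gamma_2\ge\Gamma_3\ge\cdots\ge1$, which (3) below defines from the kernel of the network.

- **Algorithm.** With $k^p$ one-bit measurements and $p>J/2$, the ratio $\Gamma_J$ is attainable in polynomial time (Theorem 3.3).
- **Lower bounds.** With $k^p$ Gaussian measurements and $p<(J+1)/2$, no smaller ratio is efficiently attainable, in each of three senses (Theorems 3.5 and 3.7).
- **Depth.** For ReLU networks, $\Gamma_J^2\asymp1+n/\sqrt J$ (Theorem 3.9). In the same three senses, no sample bound of the form $f(n)\cdot\operatorname{poly}(k,\log d)$ makes the guarantee of Bora et al. efficient.
- **Design.** Measurements tailored to $G$ remove the gap (Theorem 3.11).

Technically, we expand $G$ in spherical harmonics in the latent directions that have not yet been found. An efficient decoder sees the terms of degree at most $J$, and representation error can cancel exactly these terms.

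Several ingredients come from earlier work. Hiding low-degree moments is a standard route to agnostic lower bounds (Diakonikolas et al., 2021). Growing a subspace from conditional moments is the method of Diakonikolas et al. (2025), who obtain qualitatively matching bounds for multi-index models. We also use matching pursuit (Mallat and Zhang, 1993), tensor unfolding (Montanari and Richard, 2014; Ben Arous et al., 2023) and randomized range finding (Halko et al., 2011). Luo and Zhang (2022) prove a related low-degree bound for testing in Gaussian tensor regression.

**Notation.** We write $\|\cdot\|$ for Euclidean and operator norms, and $\|X\|_{\psi_1}=\sup_{r\ge1}r^{-1}\|X\|_{L_r}$. For a random vector, $\|\cdot\|_{\psi_1}$ is the supremum over unit marginals. For an order-$j$ tensor $T$ on $\mathbb R^k$, $\operatorname{mat}(T)$ is its $k\times k^{j-1}$ unfolding. Limits are as $k\to\infty$, with the activation, depth, exponents and accuracy fixed, and statements are for all large $k$. Constants $c,C$ may depend on the fixed quantities unless stated otherwise. Algorithms use real arithmetic and can draw Gaussian and uniform variables and evaluate the activation.

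## 2 Model

The target is an arbitrary $\theta_0\in\mathbb R^d$ with $\|\theta_0\|\le1$. A linear measurement and its one-bit version are
$$\check y=\langle a,\theta_0\rangle+\xi,\qquad y=\operatorname{sign}(\check y+\tau),$$
where $\tau\sim\mathrm{Unif}[-\lambda,\lambda]$ is an independent dither. The decoder knows the network and receives $m$ i.i.d. samples.

Let $\sigma$ be a nonconstant Lipschitz function with $\mathbb E\sigma(g)^2=1$ for $g\sim\mathcal N(0,1)$. The ReLU case is $\sigma(t)=\sqrt2\max\{t,0\}$. The network is $G=G_n$, where
$$G_0(x)=x,\qquad G_i(x)=d_i^{-1/2}\,\sigma\circ(W_iG_{i-1}(x)),\qquad W_i\in\mathbb R^{d_i\times d_{i-1}}.$$
Here $d_0=k$, $d_n=d$, and all widths are at most polynomial in $k$. A *Gaussian network* has i.i.d. $\mathcal N(0,1)$ weights. The model set is the cone $\mathcal K=\{tG(x):t\ge0,\ \|x\|=1\}$, which for ReLU equals $G(\mathbb R^k)$.

Let $\kappa_1(s)=\mathbb E\sigma(g)\sigma(g')$ for standard Gaussians with correlation $s$. The kernel $\kappa$ is the $n$-fold composition of $\kappa_1$ (Daniely et al., 2016). By the Hermite expansion of $\sigma$, it is a nonconstant power series with nonnegative coefficients, with $\kappa(1)=1$ and $\kappa'(1)<\infty$.

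**Definition 2.1.** For an integer $B\ge1$, the network is *$B$-wide* if
$$|\langle G(x),G(z)\rangle-\kappa(\langle x,z\rangle)|\le k^{-2B}\quad\text{for all unit }x,z.$$

**Lemma 2.2.** *A Gaussian network with $d_1,\dots,d_n\ge k^{4B+2}$ is $B$-wide with probability $1-o(1)$. A ReLU network is $B$-wide whenever each $W_i/\sqrt{d_i}$ satisfies the WDC with constant $ck^{-2B}$.*

**Definition 2.3.** A decoder is *$(\Gamma,\varepsilon)$-robust* for $G$ if, for each $\|\theta_0\|\le1$, its output satisfies (1) with probability at least $2/3$. The output need not belong to $\mathcal K$.

## 3 Main Results

For $q\in[0,1]$, define nonnegative weights $\mu_j(q)$, which sum to one, by
$$\kappa\big(q+(1-q)s\big)=\sum_{j\ge0}\mu_j(q)s^j.\tag{2}$$
The threshold ratio is
$$\Gamma_J^2:=\sup_{0\le q<1}\frac{1-\kappa(q)}{\sum_{j=1}^J\mu_j(q)}=\sup_{0\le q<1}\frac{1-\kappa(q)}{\sum_{j=1}^J\kappa^{(j)}(q)(1-q)^j/j!}.\tag{3}$$

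### 3.1 Statistical Guarantee

**Assumption 3.1.** The vector $a$ is centered and isotropic, and $\|a\|_{\psi_1}$ is bounded by a constant. The noise $\xi$ is independent of $a$, with $\|\xi\|_{\psi_1}\le\nu$ for a known $\nu\ge0$ that may depend on $k$.

Our benchmark is a simple variant of known bounds.

**Proposition 3.2.** *Let $G$ be any ReLU network with largest width $\bar d$, and let Assumption 3.1 hold. Take $\varepsilon\in(0,1)$, $\lambda=C(1+\nu)\log(2/\varepsilon)$ and $m\ge C\lambda^2kn\log(2\bar d)/\varepsilon^2$, where $C$ depends only on $\|a\|_{\psi_1}$. If $\hat x$ minimizes $\|G(x)\|^2-\frac{2\lambda}m\sum_iy_i\langle a_i,G(x)\rangle$, then $G(\hat x)$ is $(1,\varepsilon)$-robust.*

### 3.2 Polynomial-Time Guarantee

In Sections 3.2 and 3.3, fix an integer $J\ge2$ and set
$$m=\lceil(1+\nu)^2k^p\rceil,\qquad J/2<p<(J+1)/2.\tag{4}$$

**Theorem 3.3.** *Suppose that Assumption 3.1 holds, $G$ is $J$-wide and $\Gamma_J<\infty$. Let $\lambda=(1+\nu)\log k$. For every $\varepsilon>0$ there is a polynomial-time decoder, using only $(a_i,y_i)_{i\le m}$, such that for each $\|\theta_0\|\le1$, with probability $1-o(1)$,*
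$$\|\hat\theta-\theta_0\|\le\Gamma_J\operatorname{dist}(\theta_0,\mathcal K)+\varepsilon.$$

**Remark 3.4 (Interpretation of $\Gamma_J$).** Suppose a fraction $q$ of the energy of a unit latent vector $x$ is known. Then $1-\kappa(q)$ is the unexplained energy of $G(x)$, and $\mu_j(q)$ is the part of degree $j$ in the unknown coordinates. Thus $\Gamma_J^{-2}$ is the smallest possible share of the unexplained energy carried by degrees $1,\dots,J$.

### 3.3 Computational Lower Bounds

Here $a\sim\mathcal N(0,\mathbf I_d)$ and $\xi\sim\mathcal N(0,\nu^2)$, and the decoder sees the unquantized pairs $(a,\check y)$.

A query to $\mathrm{VSTAT}(m)$ is a $[0,1]$-valued function of one sample. If its mean is $e$, the oracle may return any number within $\max\{1/m,\sqrt{e(1-e)/m}\}$ of $e$ (Feldman et al., 2017). An algorithm must succeed for all valid answers. Low-degree estimation is in the sense of Schramm and Wein (2022).

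**Theorem 3.5.** *Let $1\le\Gamma<\Gamma_J$. There are $\varepsilon,\alpha>0$ such that the following hold for every $J$-wide network.*

1. *If $\nu\ge e^{-k^\alpha}$, no algorithm making at most $e^{k^\alpha}$ queries to $\mathrm{VSTAT}(m)$ is $(\Gamma,\varepsilon)$-robust.*
2. *Let $\nu\ge0$, and let the coordinates of $\hat\theta$ be polynomials of degree at most $k^\alpha$ in the $m$ samples. Then some $\|\theta_0\|\le1$ satisfies $(\mathbb E\|\hat\theta-\theta_0\|^2)^{1/2}>\Gamma\operatorname{dist}(\theta_0,\mathcal K)+\varepsilon$.*

*The queries and the polynomials may depend on $G$ arbitrarily.*

For general algorithms we use the standard hardness assumption for tensor PCA (Montanari and Richard, 2014). See Kunisky et al. (2019) and Bresler and Harbuzova (2026) for supporting evidence.

**Conjecture 3.6 (Tensor PCA).** Fix $B\ge3$ and $\alpha>0$. Let $Y=k^{B/4-\alpha}\omega^{\otimes B}+Z$, where $\omega$ is a uniform unit vector in $\mathbb R^k$ and $Z$ has i.i.d. $\mathcal N(0,1)$ entries. Every unit vector $\hat\omega$ computed from $Y$ in randomized polynomial time satisfies $\langle\hat\omega,\omega\rangle\to0$ in probability.

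**Theorem 3.7.** *Assume Conjecture 3.6, and let $1\le\Gamma<\Gamma_J$ and $\nu=k^p$. There are $\varepsilon>0$ and $B$ with the following property. Let $G$ be a Gaussian network whose widths all equal $k^w$, for a fixed integer $w\ge4B+2$. Then any given polynomial-time decoder is $(\Gamma,\varepsilon)$-robust for $G$ with probability only $o(1)$ over $G$.*

**Remark 3.8 (Noise and width).** The reduction operates at low signal-to-noise ratio, whereas Theorem 3.5 also covers constant and vanishing noise. After dividing the target and the noise by $\nu$, Theorem 3.7 becomes a statement about unit noise: for $p'<p$, no polynomial-time decoder has error $\Gamma\operatorname{dist}(\theta_0,\mathcal K)+\sqrt{k^{p'}/m}$ for all $m$. Some polynomial width is necessary, because $d$ noiseless linear measurements determine every target. We have not optimized the width exponent.

### 3.4 Dependence on the Depth

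**Theorem 3.9.** *For ReLU networks there are absolute constants $c,C>0$ such that, for all $n,J\ge1$,*
$$c\,(1+n/\sqrt J)\le\Gamma_J^2\le C\,(1+n/\sqrt J).$$
*If instead $\sigma$ is nonlinear with $\mathbb E\sigma(g)=0$, as for a normalized $\tanh$, then $\Gamma_J^2\ge2^{-J}e^{c_\sigma n}$ for some $c_\sigma>0$.*

Solving for $J$ gives the sample exponent needed for a prescribed ratio.

**Corollary 3.10.** *For ReLU networks there are absolute constants $c,C>0$ such that Theorems 3.5 and 3.7 exclude the ratio $\Gamma\ge1$ whenever $p\le cn^2/\Gamma^4$. If $\Gamma\ge C$, Theorem 3.3 attains it whenever $p\ge Cn^2/\Gamma^4$.*

Thus the constant $6$ of Bora et al. costs $k^{\Omega(n^2)}$ measurements, although $\mathcal O(k\log k)$ suffice statistically at each fixed depth.

### 3.5 Connections with Measurement Design

**Theorem 3.11.** *For every $\varepsilon>0$ there are $B$ and $C$ such that the following holds for every $B$-wide network, with noise as in Assumption 3.1. One can sample nonadaptive, dependent vectors $a_1,\dots,a_m$ in polynomial time, with $\mathbb Ea_ia_i^\top\preceq\mathbf I_d$ and $m\le C(1+\nu)^2k$. From their one-bit measurements, a polynomial-time $(1,\varepsilon)$-robust decoder returns a point of $\mathcal K$.*

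The barrier is therefore a cost of Gaussian sensing. It disappears for a design that uses the network and no additional expected energy.

## 4 Proofs of Main Results

### 4.1 Proof of Theorem 3.3

We use four lemmas, proved in Appendix A. A batch of $m'$ samples yields $b=\frac\lambda{m'}\sum_iy_ia_i$, whose mean is $\bar\theta:=\lambda\mathbb E[ya]$.

**Lemma 4.1.** *If $\|\theta_0\|\le R$, then $\|\bar\theta-\theta_0\|\le CRe^{-c\lambda/(R+\nu)}$, where $c,C$ depend only on $\|a\|_{\psi_1}$.*

Extend $G$ from the sphere to the unit ball by
$$M(v)=\mathbb E\,G\big(v+\sqrt{1-\|v\|^2}\,\omega\big),$$
where $\omega$ is a uniform unit vector in $v^\perp$. In particular, $M=G$ on the sphere.

**Lemma 4.2.** *Let $G$ be $B$-wide and $1\le J\le B$. Let $V\subset\mathbb R^k$ be a subspace of bounded dimension, and let $v\in V$ with $q=\|v\|^2\le1$. Put $\rho=\sqrt{1-q}$ and $\mu_j=\mu_j(q)$. There are linear maps $U_j:(V^\perp)^{\otimes j}\to\mathbb R^d$, $0\le j\le B$, whose adjoints take symmetric values, with the following properties. They hold uniformly over $V$, $v$, unit $\omega,\omega'\in V^\perp$ and $|t|\le1$.*

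*(a) For all $v_1,v_2$ in the unit ball, $\langle M(v_1),M(v_2)\rangle=\kappa(\langle v_1,v_2\rangle)+o(1)$. Hence $\|M(v_1)-M(v_2)\|^2\le C\|v_1-v_2\|+o(1)$.*

*(b) We have $\|U_j\|\le1+o(1)$, and*
$$\langle U_i\omega^{\otimes i},U_j\omega^{\otimes j}\rangle=\mu_j\mathbf 1_{\{i=j\}}+o(1),\qquad\langle U_j\omega^{\otimes j},M(v+t\rho\omega)\rangle=\mu_jt^j+o(1).$$
*Consequently, for $e$ in the unit ball of $V^\perp$,*
$$\Big\|M(v+\rho e)-\sum_{j=0}^JU_je^{\otimes j}\Big\|^2=\sum_{j>J}\mu_j\|e\|^{2j}+o(1).\tag{5}$$

*(c) The remainders $h_\omega=G(v+\rho\omega)-\sum_{j=0}^JU_j\omega^{\otimes j}$ satisfy*
$$|\langle h_\omega,h_{\omega'}\rangle|\le C\big(|\langle\omega,\omega'\rangle|+k^{-1/2}\big)^{J+1}.$$

*(d) With probability $1-o(1)$, $M(v)$ and $U_j$ can be computed to norm accuracy $o(1)$ in polynomial time.*

Our algorithms use the approximations from (d). They also satisfy (a) and (b), so we keep the same symbols. For $r\in\mathbb R^d$, write
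$$T_j(r)=\operatorname{mat}(U_j^\top r),\qquad S(r)=\sum_{j=1}^JT_j(r)T_j(r)^\top,\qquad f_r(e)=\sum_{j=0}^J\langle r,U_je^{\otimes j}\rangle.$$

**Lemma 4.3.** *Let $\|r\|\le2$, and let $\hat S$ be a symmetric operator on $V^\perp$ with $\|\hat S-S(r)\|\le\eta$. Let $E$ be spanned by its top $\lceil5J/\eta\rceil$ eigenvectors. Then $|f_r(e)-f_r(P_Ee)|\le2J^2\sqrt\eta$ on the unit ball of $V^\perp$.*

**Lemma 4.4.** *In the setting of Theorem 3.3, let $b,b'$ come from independent batches of size $\Omega(m)$. Uniformly over fixed $V$, $v$ and $\hat\theta$ with $\|\bar\theta-\hat\theta\|\le2$,*
$$\Big\|\sum_{j=1}^JT_j(b-\hat\theta)T_j(b'-\hat\theta)^\top-S(\bar\theta-\hat\theta)\Big\|\to0\quad\text{in probability}.$$

**The decoder.** Fix a small $\eta>0$ and split the samples into $3\lceil\eta^{-2}\rceil$ equal batches. All nets have mesh $\eta^2$. Start from $\hat\theta=0$ and $V=\{0\}$. For at most $\lceil\eta^{-2}\rceil$ rounds, take fresh $b,b',b''$ and do the following.

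1. For each $v$ in a net of the unit ball of $V$, let $\hat S$ be the symmetric part of the sum in Lemma 4.4. Let $E_v$ be the subspace that Lemma 4.3 associates with $\hat S$.
2. Form the candidates $\pm\hat\theta/3$ and $\pm M(v+\rho e)$. Here $v$ is as in step 1, $\rho=\sqrt{1-\|v\|^2}$, and $e$ runs over a net of the unit ball of $E_v$.
3. If a candidate $w$ has $\langle b''-\hat\theta,w\rangle>2\eta$, replace $\hat\theta$ by $\hat\theta+\eta w$. If this candidate is $\pm M(v+\rho e)$, also enlarge $V$ to contain $v+\rho e$. If no candidate qualifies, return $\hat\theta$.

The dimensions of $V$ and $E_v$ are bounded independently of $k$. Hence the nets have bounded size and the running time is polynomial.

*Proof of Theorem 3.3.* In this proof $C$ does not depend on $\eta$. Put $r=\bar\theta-\hat\theta$. By Lemma 4.1, $\|\bar\theta-\theta_0\|=o(1)$.

**Termination.** Condition on the past, and suppose $\|r\|\le1+o(1)$. Every candidate then has norm at most $1+o(1)$. With probability $1-o(1)$, each $\hat S$ is within $\eta$ of $S(r)$, by Lemma 4.4. Each $\langle b''-\hat\theta,w\rangle$ is also within $o(1)$ of $\langle r,w\rangle$, since its variance is $\mathcal O(\lambda^2/m)$.

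An update therefore decreases $\|r\|^2$ by at least $4\eta^2-\eta^2-o(1)\ge2\eta^2$. By induction, with probability $1-o(1)$ the decoder stops within the allotted rounds. At that time $\|r\|\le1+o(1)$, and $|\langle r,w\rangle|\le3\eta$ for all candidates.

**The residual has no low-degree part.** Fix a net point $v$ of the last round, and set $t_0=\eta^{1/(J+1)}$. By Lemma 4.2(a), $|\langle r,M(v+\rho e)\rangle|\le C\eta$ on the unit ball of $E_v$. By (5), $|f_r(e)|\le C\eta$ for $e\in E_v$ with $\|e\|\le t_0$.

A polynomial of degree $J$ that is bounded by $A$ on $[-t_0,t_0]$ is bounded by $CAt_0^{-J}$ on $[-1,1]$. So $|f_r|\le Ct_0$ on the unit ball of $E_v$. Lemma 4.3 extends this bound to the unit ball of $V^\perp$.

Let $\gamma^2=1-\Gamma_J^{-2}$. By (3), $\sum_{j>J}\mu_j(q)\le\gamma^2(1-\kappa(q))$. For $x=v+\rho\omega$ with $\omega\perp V$ a unit vector, (5) now gives
$$\langle r,G(x)\rangle\le\gamma\|r\|\sqrt{1-\kappa(q)}+Ct_0.\tag{6}$$

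**Comparison with the model.** Let $\Delta=G(x)-M(v)$. By Lemma 4.2(a), $\|\Delta\|^2=1-\kappa(q)+o(1)$, and $\langle\Delta,M(v')\rangle=o(1)$ for all $v'$ in the unit ball of $V$. The vector $\hat\theta$ is a combination of boundedly many such $M(v')$ with bounded coefficients.

Hence, for $0\le t\le2$, the vector $z=tG(x)-\hat\theta=t\Delta+(tM(v)-\hat\theta)$ satisfies
$$\|z\|^2\ge t^2(1-\kappa(q))-o(1).$$
Together with (6) and $|\langle r,\hat\theta\rangle|\le9\eta$, this gives $\langle r,z\rangle\le\gamma\|r\|\|z\|+Ct_0$. Therefore
$$\|\bar\theta-tG(x)\|^2=\|r-z\|^2\ge(1-\gamma^2)\|r\|^2-Ct_0.\tag{7}$$

A nearest point of the cone $\mathcal K$ to $\bar\theta$ has the form $tG(x_*)$ with $t\le2$. Rounding $P_Vx_*$ to the net gives an $x$ of the above form with $\|x-x_*\|\le2\eta$. By Definition 2.1, $\|G(x)-G(x_*)\|\le C\eta$. Thus (7) yields
$$\|r\|\le\Gamma_J\big(\operatorname{dist}(\bar\theta,\mathcal K)+C\sqrt{t_0}\big).$$
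Choose $\eta$ small and recall that $\|\bar\theta-\theta_0\|=o(1)$. ∎

### 4.2 Proof of Theorem 3.5

Write $\mu_{\rm lo}=\sum_{j=1}^J\mu_j(q)$ and $\mu_{\rm hi}=\sum_{j>J}\mu_j(q)$. Choose $q<1$ with $\Gamma^2\mu_{\rm lo}<\mu_{\rm lo}+\mu_{\rm hi}$. This forces $\mu_{\rm hi}>0$. Apply Lemma 4.2 with $V=\operatorname{span}(e_1)$ and $v=\sqrt q\,e_1$, and set
$$s=\frac{\mu_{\rm lo}+\mu_{\rm hi}}{\sqrt{\mu_{\rm hi}}},\quad c_0=\frac1{4+2s},\quad\varrho=c_0s,\quad\theta_\circ=c_0U_0,\quad u_\omega=\frac{h_\omega}{\|h_\omega\|}.$$
The hard targets are $\theta_\omega=\theta_\circ+\varrho u_\omega$, where $\omega$ is a uniform unit vector in $V^\perp$. They satisfy $\|\theta_\omega\|\le1/2$.

By Lemma 4.2(b), $\|h_\omega\|^2=\mu_{\rm hi}+o(1)$ and
$$\|\theta_\omega-c_0G(v+\rho\omega)\|^2=c_0^2\big[\mu_{\rm lo}+(s-\sqrt{\mu_{\rm hi}})^2\big]+o(1)=\frac{\varrho^2\mu_{\rm lo}}{\mu_{\rm lo}+\mu_{\rm hi}}+o(1).$$
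We can therefore fix $\varepsilon>0$ such that
$$\Gamma\operatorname{dist}(\theta_\omega,\mathcal K)+\varepsilon\le\varrho-2\varepsilon\quad\text{for all }\omega.\tag{8}$$
For an estimate $\hat\theta$, put $f=\hat\theta-\theta_\circ$. Then
$$\|\hat\theta-\theta_\omega\|\le\varrho-\varepsilon\quad\Longrightarrow\quad\|f\|\le1\ \text{ and }\ \langle f,u_\omega\rangle\ge\varepsilon.\tag{9}$$
For independent $\omega,\omega'$, let $X=\langle u_\omega,u_{\omega'}\rangle$. Lemma 4.2(c) and concentration on the sphere give
$$|X|\le C\big(|\langle\omega,\omega'\rangle|+k^{-1/2}\big)^{J+1},\qquad\Pr(|\langle\omega,\omega'\rangle|>t)\le2e^{-kt^2/3}.\tag{10}$$

Fix $\alpha>0$ with $(1/2-\alpha)(J+1)>p+2\alpha$. Make the linear change of variables
$$y'=\frac{\check y-\langle a,\theta_\circ\rangle}{\sqrt{\varrho^2+\nu^2}},\qquad\text{and put}\quad r=\frac{\varrho}{\sqrt{\varrho^2+\nu^2}}.$$
By (4), $mr^2\le Ck^p$. Let $P_\omega$ be the law of $(a,y')$ when the target is $\theta_\omega$. Under $P_\omega$, the standard normal variables $y'$ and $\langle a,u_\omega\rangle$ have correlation $r$. Let $Q=\mathcal N(0,\mathbf I_{d+1})$, and let $H_l$ be the orthonormal Hermite polynomials. For $r<1$, Mehler's formula gives
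$$\frac{dP_\omega}{dQ}=\sum_{l\ge0}r^lH_l(y')H_l(\langle a,u_\omega\rangle),\qquad\mathbb E_Q\Big[\frac{dP_\omega}{dQ}\frac{dP_{\omega'}}{dQ}\Big]=\frac1{1-r^2X}.\tag{11}$$

*Proof of part 1.* Let $\Omega$ be a set of directions of probability at least $e^{-2k^\alpha}$, and let $P_\Omega$ be the average of $P_\omega$ over $\Omega$. Split pairs according to whether $|\langle\omega,\omega'\rangle|\le k^{\alpha-1/2}$. By (10) and (11),
$$m\,\chi^2(P_\Omega\|Q)\le Ck^{p-(1/2-\alpha)(J+1)}+\frac{2m}{\nu^2}\,e^{4k^\alpha-k^{2\alpha}/3}=o(1).\tag{12}$$

Consider a query with means $e_\omega$ under $P_\omega$ and $e_Q$ under $Q$, and let $\delta=|e_\omega-e_Q|$. Suppose $\delta^2\le e_Q(1-e_Q)/(2m)$. Then $\delta^2\le(e_\omega(1-e_\omega)+\delta)/(2m)$, so $e_Q$ is a valid answer.

Now let $\Omega$ consist of the directions for which $e_Q$ is invalid and $e_\omega-e_Q$ has a given sign. If $\Omega$ has positive probability, Cauchy–Schwarz gives $\chi^2(P_\Omega\|Q)>1/(2m)$. By (12), the answer $e_Q$ is therefore invalid with probability at most $2e^{-2k^\alpha}$.

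Fix the internal randomness of the algorithm, and let the oracle answer $e_Q$ whenever this is valid. By a union bound, for all but an $o(1)$ fraction of directions the algorithm returns one fixed $f$. If $\|f\|\le1$, then
$$\mathbb E\langle f,u_\omega\rangle^2\le\|\mathbb Eu_\omega u_\omega^\top\|_F=(\mathbb EX^2)^{1/2}=o(1).$$
By (8) and (9), the success probability averaged over $\omega$ is $o(1)$. ∎

*Proof of part 2.* Now let $P_\omega$ and $Q$ denote the laws of all $m$ samples. Let $\mathbb E_P$ include the average over $\omega$. Define
$$L_{\omega,l}=r^l\sum_{l_1+\dots+l_m=l}\ \prod_{i=1}^mH_{l_i}(y_i')H_{l_i}(\langle a_i,u_\omega\rangle).$$
This polynomial has degree $2l$ and is $Q$-orthogonal to all polynomials of lower degree. By (11), $\mathbb E_{P_\omega}g=\sum_l\mathbb E_Q[gL_{\omega,l}]$ for every polynomial $g$. The sum is finite, so the identity extends to $r=1$ by continuity. Moreover,
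$$\mathbb E_Q[L_{\omega,l}L_{\omega',l}]=\binom{m+l-1}{l}(r^2X)^l,\qquad\binom{m+l-1}l\le m^l.$$

Let $D=\lceil k^\alpha\rceil$, $w=\|X\|_{L_{2D}}$ and $\zeta=mr^2w$. By (10), $w\le C(D/k)^{(J+1)/2}$, so $D^2\zeta=o(1)$. For $l\le D$,
$$\|\mathbb E_\omega L_{\omega,l}\|_{L_2(Q)}^2\le\zeta^l,\qquad\mathbb E_Q\|\mathbb E_\omega[u_\omega L_{\omega,l}]\|^2\le w\zeta^l.\tag{13}$$

Gaussian hypercontractivity states that $\|g\|_{L_t}\le(t-1)^{\deg(g)/2}\|g\|_{L_2}$ for $t\ge2$. If $\deg g\le D$, it combines with Hölder's inequality to give
$$|\mathbb E_Pg^2-\mathbb E_Qg^2|\le\sum_{l=1}^D\|g\|_{L_{2+2/D}(Q)}^2\|\mathbb E_\omega L_{\omega,l}\|_{L_{D+1}(Q)}\le e^2\,\mathbb E_Qg^2\sum_{l\ge1}(D\sqrt\zeta)^l.$$
Applying this to each coordinate of $f$ shows that $\mathbb E_Q\|f\|^2\le2\mathbb E_P\|f\|^2$. The second bound in (13) then gives
$$\mathbb E_P\langle f,u_\omega\rangle\le C\sqrt w\,(\mathbb E_P\|f\|^2)^{1/2}.$$
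Thus $\mathbb E_P\|f-\varrho u_\omega\|^2\ge\varrho^2-o(1)$. By (8), some $\theta_\omega$ satisfies the claim. ∎

### 4.3 Proof of Theorem 3.7

Keep the construction and the value of $\varepsilon$ from Section 4.2. Fix a small $\eta>0$. Choose $B\ge J+1$ such that $B-J-1$ is even and $\sum_{j>B}\mu_j\le\eta^2$. Choose $\alpha>0$ with $p+2\alpha<(J+1)/2$.

Let $k'=k-1$, and let $Y=k'^{B/4-\alpha}\omega^{\otimes B}+Z$ be a tensor PCA instance on $V^\perp\cong\mathbb R^{k'}$. Sample $G$ independently. It is $B$-wide with probability $1-o(1)$.

**Step 1: a noisy copy of the target.** For $J<j\le B$, take $\lfloor(B-j)/2\rfloor$ partial traces of $Y$. If $B-j$ is odd, also fix one index to the first coordinate and multiply by $\sqrt{k'}$. Dividing by $k'^{B/4-\alpha}$ gives
$$Y_j=\zeta_j\,\omega^{\otimes j}+Z_j.$$
Here $\zeta_j=1$ for even $B-j$, and $\zeta_j=\sqrt{k'}\omega_1$ otherwise. Each $Z_j$ has i.i.d. Gaussian entries of variance
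$$k'^{\lceil(B-j)/2\rceil-B/2+2\alpha}\le k'^{2\alpha-(J+1)/2}=o(k^{-p}).$$

Form $b=\theta_\circ+\varrho\mu_{\rm hi}^{-1/2}\sum_{j=J+1}^BU_jY_j$. This is a known affine function of $Y$. Given $\omega$, it has law $\mathcal N(\theta',\Sigma)$, where $\Sigma$ is known and $\|\Sigma\|=o(k^{-p})$.

The event $\mathcal E=\{|\sqrt{k'}\omega_1-1|\le\eta\}$ has probability bounded away from zero. On $\mathcal E$, Lemma 4.2(b) gives $\|\theta'-\theta_\omega\|\le2\eta/\sqrt{\mu_{\rm hi}}+o(1)$. For small $\eta$, it follows that $\|\theta'\|\le1$ and $(\Gamma+1)\|\theta'-\theta_\omega\|\le\varepsilon$.

**Step 2: simulating the measurements.** Draw $\check y\sim\mathcal N(0,\nu^2\mathbf I_m)$, and set $t=\|\check y\|/\nu^2$ and $e=\check y/\|\check y\|$. With probability $1-o(1)$ we have $t^2\le2k^p$, and hence $t^2\Sigma\preceq\mathbf I_d$. Adding independent $\mathcal N(0,\mathbf I_d-t^2\Sigma)$ noise to $tb$ gives $b'\sim\mathcal N(t\theta',\mathbf I_d)$.

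For a fresh standard Gaussian matrix $Z'$, let
$$A=eb'^\top+(\mathbf I_m-ee^\top)Z'.$$
Given $\check y$, the rows $a_i$ of $A$ are independent with law $\mathcal N(\check y_i\theta'/\nu^2,\mathbf I_d)$.

Let $\delta=\|\theta'\|/\nu$. The pair $(\langle a_i,\theta'\rangle/\|\theta'\|,\ \check y_i/\nu)$ has covariance
$$\begin{pmatrix}1+\delta^2&\delta\\\delta&1\end{pmatrix}\ \text{in the simulation},\qquad\begin{pmatrix}1&\delta\\\delta&1+\delta^2\end{pmatrix}\ \text{for true measurements of }\theta'.$$
The remaining coordinates are independent standard Gaussians in both cases. The Kullback–Leibler divergence is $\delta^4/2$ per sample, and $m\delta^4=\mathcal O(k^{-p})$ on $\mathcal E$. By Pinsker's inequality, the simulation is correct up to total variation $o(1)$.

**Step 3: extracting the spike.** Suppose the decoder is robust for $G$ and $\mathcal E$ holds. With probability at least $2/3-o(1)$, (8) and Step 1 give $\|\hat\theta-\theta_\omega\|\le\varrho-\varepsilon$. For small $\eta$, (9) and (5) at order $B$ imply $\|f\|\le1$ and
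$$\sum_{j=J+1}^B\langle f,U_j\omega^{\otimes j}\rangle\ge\varepsilon\sqrt{\mu_{\rm hi}}/2.$$
So some $j$ has $\|T_j(f)^\top\omega\|\ge c$, while $\|T_j(f)\|_F\le2$.

Guess $j$ uniformly, draw a standard Gaussian vector $g$, and output $\hat\omega=T_j(f)g/\|T_j(f)g\|$. For a correct guess, $|\langle T_j(f)g,\omega\rangle|\ge c$ and $\|T_j(f)g\|\le10$ hold together with probability at least $1/4$.

If the decoder were robust with probability bounded away from zero over $G$, for infinitely many $k$, this algorithm would contradict Conjecture 3.6. ∎

### 4.4 Proof of Theorem 3.9

We treat $\kappa$ as an iterated generating function, as in Liang and Tran-Bach (2022). All constants in the ReLU case are absolute. For ReLU,
$$1-\kappa_1(\cos\vartheta)=(1-\cos\vartheta)(1-\psi(\vartheta)),\qquad\psi(\vartheta)=\frac{\sin\vartheta-\vartheta\cos\vartheta}{\pi(1-\cos\vartheta)}.$$
The function $\psi$ is analytic on $[0,\pi/2]$. It has a simple zero at $0$ and takes values in $(0,1)$ elsewhere.

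In the coordinate $u=(1-s)^{-1/2}\ge1$, with $s=\cos\vartheta$, the map $\kappa_1$ becomes $\phi(u)=u(1-\psi)^{-1/2}$. Since $1/u=\sqrt2\sin(\vartheta/2)$, we can write $\phi(u)=u+\Delta(1/u)$ with $\Delta$ smooth and strictly positive on $[0,1]$. Hence $\phi'(u)=1+\mathcal O(u^{-2})$. Also $\phi'(u)=\kappa_1'(s)(1-\psi)^{-3/2}\ge1/2$. The iterates $\phi_n$ therefore satisfy
$$\phi_n(u)\asymp u+n,\qquad|\log\phi_n'(u)|\le C\sum_{i\ge0}(1+i)^{-2}\le C'.$$

Fix $q$, and put $u=(1-q)^{-1/2}$, $w_j=\mu_j(q)/(1-\kappa(q))$ and $g(s)=\sum_{j\ge1}w_js^j$. For $0<z<1$,
$$g(1-z)=1-\frac{\phi_n(u)^2}{\phi_n(u/\sqrt z)^2}\asymp\frac{u/\sqrt z-u}{u/\sqrt z+n}\asymp\frac{1-z}{1+n\sqrt z/u}.\tag{14}$$
At $q=0$ this gives $\sum_{j=1}^Jw_j\le2g(1-\frac1{2J})\le C/(1+n/\sqrt J)$, which is the lower bound on $\Gamma_J$.

For the upper bound, take a large constant $A$ and suppose $J\ge2A$. For $j>J$ we have $(1-A/J)^j\le e^{1-A}(1-1/J)^j$. So, for every $q$,
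$$\sum_{j=1}^Jw_j\ge g(1-A/J)-e^{1-A}g(1-1/J)\ge\frac{cA^{-1/2}-Ce^{-A}}{1+n/(u\sqrt J)}\ge\frac{c'}{1+n/\sqrt J}.$$
For $J<2A$, let $z\to1$ in (14) to obtain $w_1\ge c/(1+n)$, which suffices.

Finally, let $\sigma$ be centered and nonlinear. Then $\kappa_1(s)\le\beta s$ on $[0,1/2]$, where $\beta=2\kappa_1(1/2)<1$. Thus $\kappa(0)=0$ and $\sum_{j=1}^J\mu_j(0)\le2^J\kappa(1/2)\le2^J\beta^n$. ∎

### 4.5 Proof of Theorem 3.11

Fix $\eta>0$, and choose $B$ with $\sum_{j>B}\mu_j(0)\le\eta^2$. Use Lemma 4.2 with $V=\{0\}$ and $J=B$. Write $T_j=T_j(\theta_0)$.

For each $1\le j\le B$, draw $L$ independent vectors $g_{jl}\sim\mathcal N(0,\mathbf I_{k^{j-1}})$. Block $(j,l)$ of the design has rows $a=\frac12U_j(g'\otimes g_{jl})$, with a fresh $g'\sim\mathcal N(0,\mathbf I_k)$ for each row. A final block has standard Gaussian rows. Every row satisfies $\mathbb Eaa^\top\preceq\mathbf I_d$.

Put $z_{jl}=T_jg_{jl}\in\mathbb R^k$. In block $(j,l)$ we have $\langle a,\theta_0\rangle=\langle g',z_{jl}/2\rangle$, so this block is a Gaussian sensing problem in dimension $k$. With probability $0.99$, all the $z_{jl}$ have norm at most a constant depending on $B$ and $L$. By Lemma 4.1 and Chebyshev's inequality, $\lambda=C(1+\nu)$ and $C\lambda^2k$ rows per block estimate them to any prescribed constant accuracy and confidence. Moreover,
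$$\mathbb E\Big\|\frac1L\sum_lz_{jl}z_{jl}^\top-T_jT_j^\top\Big\|_F^2\le\frac{3\|T_j\|_F^4}L.$$
Taking $L$ large, we obtain $\hat S$ within $\eta^2/(4B^4)$ of $S(\theta_0)$, with probability at least $0.9$.

Let $E$ be the subspace of bounded dimension given by Lemma 4.3. By that lemma and (5), unit vectors with $P_Ex=P_Ex'$ satisfy
$$|\langle\theta_0,G(x)-G(x')\rangle|\le4\eta+o(1).$$
Enlarge $E$ by one orthogonal direction, and take an $\eta$-net of the unit sphere of the enlarged space. This net contains a maximizer of $\langle\theta_0,G(x)\rangle$ over the whole sphere, up to an error $C\eta$ with $C$ depending only on $\kappa$.

A final block of $\mathcal O(\lambda^2)$ rows estimates all values on the net within $\eta$, with probability at least $0.9$. Let $\hat x$ have the largest estimate, and let $\hat t$ be the positive part of that estimate. With $t_*=\max\{0,\max_{\|x\|=1}\langle\theta_0,G(x)\rangle\}$, we get
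$$\|\hat tG(\hat x)-\theta_0\|^2\le\|\theta_0\|^2-t_*^2+C\eta=\operatorname{dist}(\theta_0,\mathcal K)^2+C\eta+o(1).$$
Taking $\eta$ small completes the proof. ∎

## 5 Conclusion

For wide random networks, representation error creates a gap between statistical and efficient recovery that can be an arbitrarily large power of $k$. The ratio $\Gamma_J$ describes the tradeoff exactly between consecutive half-integer sample exponents, and a design adapted to the network avoids it.

Three questions remain. Our algorithms are polynomial for fixed depth and accuracy, but their dependence on these parameters is poor. We do not describe the transition at half-integer $p$. Finally, at constant signal-to-noise ratio our lower bounds cover statistical query and low-degree methods, and a reduction in that regime is open.

## Appendix A: Lemmas for Theorem 3.3

### A.1 Bias of the Quantizer: Proof of Lemma 4.1

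Let $g(t)=t-\max\{-\lambda,\min\{t,\lambda\}\}$. Averaging over the dither gives $\lambda\mathbb E[y\mid a,\xi]=\check y-g(\check y)$. Since $a$ is centered, isotropic and independent of $\xi$,
$$\theta_0-\bar\theta=\mathbb E[(g(\check y)-g(\xi))a].$$
The function $g$ is 1-Lipschitz and vanishes on $[-\lambda,\lambda]$. By isotropy and Hölder's inequality,
$$\|\theta_0-\bar\theta\|\le\|g(\check y)-g(\xi)\|_{L_2}\le\|\langle a,\theta_0\rangle\|_{L_4}\Pr\big(|\langle a,\theta_0\rangle|+|\xi|>\lambda\big)^{1/4}.$$
The sub-exponential tail bound finishes the proof. ∎

### A.2 Harmonic Expansion: Proof of Lemma 4.2

**Part (a).** For a subspace $\mathcal H\perp v$ of dimension at least $k/2$, define $M_{\mathcal H}(v)$ as we defined $M(v)$, but with $\omega$ uniform on the sphere of $\mathcal H$. Take independent points from two such averages, centered at $v_1$ and $v_2$. Their inner product is $\langle v_1,v_2\rangle$ plus three terms, each with second moment at most $2/k$. Since $\kappa$ is Lipschitz,
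$$\langle M_{\mathcal H_1}(v_1),M_{\mathcal H_2}(v_2)\rangle=\kappa(\langle v_1,v_2\rangle)+o(1).$$
This proves (a). It also shows that $\|M_{\mathcal H}(v)-M(v)\|=o(1)$.

**Preliminaries.** We use standard facts on spherical harmonics (Atkinson and Han, 2012, Chapter 2). On the sphere of $V^\perp$, let $N_j\le k^j$ be the dimension of the degree-$j$ harmonics. Let $P_j$ be the Gegenbauer polynomial with $P_j(1)=1$, and write $s=\langle\omega,\omega'\rangle$. Then $\mathbb EP_j(s)^2=1/N_j$. For every degree-$j$ harmonic $Y$,
$$N_j\,\mathbb E_{\omega'}[P_l(s)Y(\omega')]=\mathbf 1_{\{l=j\}}Y(\omega).\tag{15}$$
Laplace's formula states that
$$P_j(s)=\mathbb E\big(s+\mathrm i\sqrt{1-s^2}\,\zeta\big)^j,\tag{16}$$
where $\zeta$ is one coordinate of a uniform unit vector in dimension $\dim V^\perp-1$. For fixed $j$, the coefficients of $P_j$ therefore tend to those of $s^j$. Let $\beta_j\to1$ be the reciprocal of its leading coefficient.

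Let $\Pi_j$ be the projection onto symmetric traceless tensors. Then $\langle\Pi_j\omega^{\otimes j},\omega'^{\otimes j}\rangle=\beta_jP_j(s)$, because the left side is a zonal harmonic that is monic in $s$. By (15) and bilinearity, the harmonic $Y_T(\omega)=\langle\Pi_jT,\omega^{\otimes j}\rangle$ satisfies $\mathbb EY_T^2=\beta_j\|\Pi_jT\|^2/N_j$.

Put $F(\omega)=G(v+\rho\omega)$ and $\delta=k^{-2B}$. The inner product $\langle F(\omega),F(\omega')\rangle$ is within $\delta$ of
$$\sum_l\mu_ls^l=\sum_j\tilde\mu_jP_j(s).$$
This kernel is positive definite. By Schoenberg's theorem its coefficients $\tilde\mu_j$ are nonnegative, and they sum to one.

We have $\tilde\mu_j=N_j\sum_l\mu_l\mathbb E[s^lP_j(s)]$. The terms with $l<j$ vanish, and the term $l=j$ equals $\beta_j\mu_j$. The remaining terms total at most $\sqrt{N_j}(\mathbb Es^{2j+2})^{1/2}=\mathcal O(k^{-1/2})$ in absolute value. Thus $\tilde\mu_j=\mu_j+o(1)$ for $j\le B$, uniformly in $q$.

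**Part (b).** Define
$$U_jT=\frac{N_j}{\beta_j}\,\mathbb E[F(\omega)Y_T(\omega)],\qquad\text{so that}\quad U_j\omega^{\otimes j}=N_j\,\mathbb E_{\omega'}[F(\omega')P_j(s)].$$
By (15),
$$\|U_jT\|^2\le\frac{N_j^2}{\beta_j^2}\Big(\frac{\tilde\mu_j}{N_j}+\delta\Big)\mathbb EY_T^2\le\frac{\tilde\mu_j+\delta N_j}{\beta_j}\|T\|^2.$$
This is the norm bound. Since $N_j\mathbb E|P_j(s)|\le\sqrt{N_j}$, (15) also gives
$$\langle U_i\omega^{\otimes i},U_j\omega'^{\otimes j}\rangle=\mathbf 1_{\{i=j\}}\tilde\mu_jP_j(s)+\mathcal O(k^{-B}),\qquad\langle U_j\omega^{\otimes j},F(\omega')\rangle=\tilde\mu_jP_j(s)+\mathcal O(k^{-B}).\tag{17}$$
Setting $\omega'=\omega$ proves the first identity in (b).

The average of $F(\omega')$ over $\langle\omega,\omega'\rangle=t$ is $M_{\mathcal H}(v+t\rho\omega)$, with $\mathcal H=V^\perp\cap\omega^\perp$. This proves the second identity. To obtain (5), expand the square and use $\|M(v+t\rho\omega)\|^2=\sum_j\mu_jt^{2j}+o(1)$, which follows from (a) and (2).

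**Part (c).** By (17),
$$\langle h_\omega,h_{\omega'}\rangle=\sum_{j>J}\tilde\mu_jP_j(s)+\mathcal O(k^{-B}).$$
The base in (16) has modulus at most $\min\{1,\sqrt{s^2+\zeta^2}\}$. So for every $j>J$,
$$|P_j(s)|\le\mathbb E(s^2+\zeta^2)^{(J+1)/2}\le C(|s|+k^{-1/2})^{J+1}.$$
The claim follows because $B\ge(J+1)/2$.

**Part (d).** Both $M(v)$ and $U_j$ are expectations of efficiently computable arrays whose size and Frobenius norm are polynomial in $k$. Empirical averages of polynomially many draws have error $o(1)$ with probability $1-o(1)$. These averages preserve the symmetry of the adjoints. ∎

### A.3 Locating the Subspace: Proofs of Lemmas 4.3 and 4.4

*Proof of Lemma 4.3.* We have $\operatorname{tr}S(r)\le5J$, so all but the top $\lceil5J/\eta\rceil$ eigenvalues of $S(r)$ are at most $\eta$. By Weyl's inequality, every unit $w\in V^\perp$ orthogonal to $E$ has $w^\top\hat Sw\le2\eta$. Hence $w^\top S(r)w\le3\eta$. Since $U_j^\top r$ is symmetric, replacing one factor at a time gives
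$$|\langle U_j^\top r,\ e^{\otimes j}-(P_Ee)^{\otimes j}\rangle|\le j\,\|T_j(r)^\top(e-P_Ee)\|\le j\sqrt{3\eta}.$$
Summing over $j\le J$ proves the lemma. ∎

*Proof of Lemma 4.4.* Fix $j\le J$. Write $T=T_j(\bar\theta-\hat\theta)$, $Z=T_j(b-\bar\theta)$ and $Z'=T_j(b'-\bar\theta)$. The error in the $j$-th term is
$$ZT^\top+TZ'^\top+ZZ'^\top.$$
Both $Z$ and $Z'$ are averages of i.i.d. copies of the centered matrix $X=T_j(\lambda ya-\bar\theta)$. For each fixed matrix $A$, we have $\|\langle X,A\rangle\|_{\psi_1}\le C\lambda\|A\|_F$.

Apply Bernstein's inequality to $w^\top ZA^\top w'$, with $w,w'$ ranging over a $1/4$-net of the sphere in $\mathbb R^k$. For fixed $A$, with probability at least $1-2e^{-k}$,
$$\|ZA^\top\|\le C\lambda\|A\|\sqrt{k/m}.\tag{18}$$
The same bound holds for $Z'$.

Next we use the main theorem of Tropp (2015). Let $\mathsf Z=\sum_i\mathsf S_i$ be a sum of independent centered $d'\times d''$ matrices, and let $\ell=4(1+2\lceil\log(d'+d'')\rceil)$. Then
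$$(\mathbb E\|\mathsf Z\|^2)^{1/2}\le\sqrt{\ell\max\{\|\mathbb E\mathsf Z\mathsf Z^\top\|,\|\mathbb E\mathsf Z^\top\mathsf Z\|\}}+\ell\,(\mathbb E\max_i\|\mathsf S_i\|^2)^{1/2}.$$
Here $\|\mathbb EXX^\top\|\le C\lambda^2k^{j-1}$ and $\|\mathbb EX^\top X\|\le C\lambda^2k$. For $t\ge2$, the $L_t$ norm of $\|X\|_F$ is at most $C\lambda tk^{j/2}$. Taking $t=\log m$ gives $(\mathbb E\max_i\|X_i\|^2)^{1/2}\le C\lambda k^{j/2}\log m$. Since $J\ge2$ and $\sqrt{k/m}\,\log m\to0$,
$$\mathbb E\|Z'\|\le C\lambda\log k\,\sqrt{k^{J-1}/m}.$$

Apply (18) with $A=T$, and with $A=Z'$ conditionally on $Z'$. The error is bounded in probability by a constant times
$$\lambda\sqrt{k/m}+\lambda^2k^{J/2}\log k/m.$$
This tends to zero, because $\lambda^2/m\le k^{-p}\log^2k$ and $p>J/2\ge1$. ∎

## Appendix B: Proofs of Lemma 2.2 and Proposition 3.2

*Proof of Lemma 2.2.* Fix unit vectors $x,z$, and let $\Sigma_i$ be the Gram matrix of $G_i(x)$ and $G_i(z)$. Given the earlier layers, $\Sigma_i$ is an average of $d_i$ independent copies of $(\sigma\circ g)(\sigma\circ g)^\top$, where $g\sim\mathcal N(0,\Sigma_{i-1})$.

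While the diagonal of $\Sigma_{i-1}$ lies in $[1/2,2]$, the entries of these copies have bounded $\psi_1$ norm. Their means are also Lipschitz in $\Sigma_{i-1}$. Indeed, they are Lipschitz in the two standard deviations because $\sigma$ is Lipschitz, and in the correlation by Gaussian integration by parts.

The recursion without sampling error preserves the unit diagonal and produces $\kappa(\langle x,z\rangle)$. Bernstein's inequality and induction on $i$ therefore give accuracy $k^{-2B}/2$, with failure probability at most $Ce^{-ck^2}$. With probability $1-o(1)$, $G$ is $k^{\mathcal O(1)}$-Lipschitz. A union bound over a net of $e^{\mathcal O(k\log k)}$ pairs proves the first claim.

For ReLU, the WDC with constant $\epsilon$ implies, for all nonzero $u,w$,
$$\big|d_i^{-1}\langle\sigma\circ(W_iu),\sigma\circ(W_iw)\rangle-\|u\|\|w\|\,\kappa_1(\cos\angle(u,w))\big|\le2\epsilon\|u\|\|w\|.$$
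The same induction then applies deterministically. ∎

*Proof of Proposition 3.2.* The range of $G$ lies in a union of at most $(2\bar d)^{kn}$ subspaces of dimension at most $k$ (Qiu, Wei and Yang, 2019, Appendix A). Let $b=\frac\lambda m\sum_iy_ia_i$. Apply Bernstein's inequality on a $1/2$-net of the unit sphere in each sum of two such subspaces, and use Lemma 4.1. With probability at least $2/3$,
$$|\langle b-\theta_0,w\rangle|\le\varepsilon\|w\|/2\quad\text{for all }w\in\mathcal K-\mathcal K.$$
The estimate $\hat\theta=G(\hat x)$ is a nearest point of $\mathcal K$ to $b$. If $\theta_*$ is a nearest point of $\mathcal K$ to $\theta_0$, then
$$\|\hat\theta-\theta_0\|^2-\|\theta_*-\theta_0\|^2\le2\langle b-\theta_0,\hat\theta-\theta_*\rangle\le\varepsilon\big(\|\hat\theta-\theta_0\|+\|\theta_*-\theta_0\|\big).$$
Hence $\|\hat\theta-\theta_0\|\le\operatorname{dist}(\theta_0,\mathcal K)+\varepsilon$. ∎
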